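# A short proof of Abardia's classification of complex difference bodies

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Abardia's classification of the continuous, translation invariant, SL(m,ℂ)-covariant Minkowski valuations on ℂ^m, m ≥ 3. It uses no smooth valuations, distributions or curvature. The critical degree m+1 is excluded by evaluating a valuation on the four-dimensional cross-polytope in two ways. Degree one is settled by the fact that a local minimum of a convex function is a global minimum.

## 1. Introduction

Let $W$ be a complex vector space of dimension $m$. Let $\mathcal K(W)$ be the space of its nonempty compact convex subsets, with the Hausdorff topology. Call $Z:\mathcal K(W)\to\mathcal K(W)$ *admissible* if it is continuous and translation invariant, satisfies $Z(gK)=gZK$ for $g\in \mathrm{SL}(W,\mathbb C)$, and is a Minkowski valuation:
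$$Z(K\cup L)+Z(K\cap L)=ZK+ZL\quad\text{whenever }K\cup L\text{ is convex}.$$
We write $h(K,\cdot)$ for the support function and $S(K,\cdot)$ for the surface area measure.

**Theorem** (Abardia [1]). *Let $m\ge3$. A map $Z$ is admissible if and only if $Z=\mathrm D_C$ for some $C\in\mathcal K(\mathbb C)$, where*
$$h(\mathrm D_CK,\xi)=\int_{S^1}h(\alpha K,\xi)\,dS(C,\alpha),\qquad \xi\in W^*.$$
*The body $C$ is unique up to translation.*

### Previous work

The real analogue is due to Ludwig [12], the contravariant analogue to Abardia and Bernig [3], and the case $m=2$ to Abardia [2].

The only earlier proof of the Theorem that I know is the original one. It uses McMullen's decomposition and Klain's theorem, and excludes degree $m+1$ by Alesker's theorem on the smoothness of invariant valuations [6]. In degree one it uses:

- Goodey–Weil distributions [10];
- an adaptation of Schneider's classification of planar Minkowski endomorphisms [14];
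- a construction of bodies with prescribed curvatures along a circle;
- Minkowski's existence theorem and the equality case of Minkowski's inequality.

The argument for higher degrees in [1, Lemma 3.1 of the arXiv version] first replaces $ZK$ by the average $\iint q_1Z(q_2K)\,dq_1dq_2$ over $S^1\times S^1$. This average is $\{0\}$ whenever the values of $Z$ are single points, so point-valued valuations need a separate argument. Their vanishing is contained in a later theorem of Abardia-Evéquoz, Böröczky, Domokos and Kertész [5], whose proof again relies on smooth valuations.

### What is new

The new contribution is the proof, which has three ingredients.

1. A finite computation with the cross-polytope replaces the theory of smooth valuations (Section 3).
2. A direct argument with triangular prisms handles point-valued valuations (Section 4, Case 2).
3. A short monotonicity argument replaces the distributions, the planar endomorphisms and the curvature construction (Section 5).

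From valuation theory we use only two textbook results, neither of which involves covariance: McMullen's polynomiality theorem and the Klain–Schneider theorem on simple valuations. Schneider's half of the latter is not used in [1]. We need it for the point-valued case. No result of [1]–[6] is used.

## 2. Preliminaries

We take $W^*$ to be the complex dual, identified with the real dual by taking real parts. Thus $h(K,\xi)=\max_{x\in K}\operatorname{Re}\xi(x)$. Likewise, $h(A,\alpha)=\max_{a\in A}\operatorname{Re}(\alpha a)$ for $A\in\mathcal K(\mathbb C)$, so that $h(\alpha K,\xi)=h(\xi(K),\alpha)$. A complex basis is written $e_1,\dots,e_m$, and its coordinate functionals $z_1,\dots,z_m$.

We use the following classical facts, all of which can be found in [16].

**(M) McMullen's theorem** ([13]; [16, §6.3]). A continuous translation invariant real valuation on $\mathcal K(\mathbb R^n)$ is a sum of such valuations that are homogeneous of degrees $0,\dots,n$. One of degree $1$ is Minkowski additive. If $\psi$ is one of degree $2$, then $\psi(K+L)-\psi(K)-\psi(L)$ is Minkowski additive and homogeneous of degree $1$ in each of $K$ and $L$.

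**(KS) The Klain–Schneider theorem** ([11], [15]; [16, §6.4]). A continuous translation invariant real valuation on $\mathcal K(\mathbb R^n)$ that vanishes on all bodies of dimension less than $n$ has the form
$$K\mapsto a\operatorname{vol}(K)+\int_{S^{n-1}}f\,dS(K,\cdot),$$
with $a\in\mathbb R$ and $f$ continuous and odd.

**(P) Planar bodies.** The map $C\mapsto S(C,\cdot)$ is a bijection from the translation classes in $\mathcal K(\mathbb C)$ onto the finite positive measures $\mu$ on $S^1$ with $\int\alpha\,d\mu(\alpha)=0$ (Minkowski). Points correspond to $\mu=0$, and segments to two equal antipodal atoms. Also, differences of support functions are dense in $C(S^1)$.

**(U)** If $K\cup L$ is convex, then $(K\cup L)+(K\cap L)=K+L$.

We also need two elementary observations.

**Covariance.** Let $Z$ be admissible and homogeneous of degree $k\ge1$. If $g$ is complex-linear with $\det g>0$, then $g$ is $(\det g)^{1/m}$ times an element of $\mathrm{SL}(W,\mathbb C)$. Hence
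$$Z(gK)=(\det g)^{p}\,gZK,\qquad p=\frac{k-1}{m}. \tag{1}$$
Every singular $g$ is a limit of maps with positive determinant. Indeed, write $g=g'\operatorname{diag}(1,\dots,1,0,\dots,0)\,g''$ with $g',g''$ invertible, and replace the zeros by suitable small complex numbers. By continuity, for singular $g$,
$$Z(gK)=gZK\ \text{ if }k=1,\qquad Z(gK)=\{0\}\ \text{ if }k\ge2. \tag{2}$$
This passage to singular maps is familiar from [9].

**Normal form.** If a real subspace $E$ spans $W$ over $\mathbb C$, then in suitable complex coordinates
$$E=\mathbb R^r\times\mathbb C^{m-r}. \tag{3}$$
To see this, put $U=E\cap iE$. Take a real basis of a complement of $U$ in $E$, followed by a complex basis of $U$. These vectors span $W$ over $\mathbb C$, and their number is $\dim_{\mathbb R}E-\frac12\dim_{\mathbb R}U=\frac12\dim_{\mathbb R}(E+iE)=m$.

## 3. The cross-polytope

The following statement is a special case of known results of Alesker and Bernig (see [5, Theorem 1.3]). We prove it directly.

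**Lemma.** *Let $\psi$ be a continuous translation invariant real valuation on $\mathcal K(\mathbb C^2)$ such that $\psi(gK)=(\det g)\,\psi(K)$ for all $g\in\mathrm{GL}(2,\mathbb C)$ with $\det g>0$. Then $\psi([0,e_1]+[0,e_2])=0$.*

*Proof.* The valuation $\psi$ has degree $2$. By (M),
$$b(K,L)=\psi(K+L)-\psi(K)-\psi(L)$$
is symmetric, and it is continuous, translation invariant and Minkowski linear in each variable. For $A\in\mathcal K(\mathbb C)$ put $c(A)=b([0,e_1],Ae_2)$. For $\lambda\in\mathbb C$ abbreviate $c(\lambda)=c([0,\lambda])$. Then $c(t\lambda)=|t|\,c(\lambda)$ for real $t$.

Each segment $[0,e_j]$ is fixed by a map of determinant $2$, so $\psi([0,e_j])=0$. We must therefore show that $c(1)=0$.

*Step 1: segments.* For $u\in\mathbb C^2\setminus\{0\}$,
$$b([0,u],K)=c(\det(u,K)),\qquad\text{where }\det(u,K)=\{\det(u,x):x\in K\}. \tag{4}$$
By $\mathrm{SL}(2,\mathbb C)$-invariance it suffices to check this for $u=e_1$. With $g_t=\operatorname{diag}(t,1)$, $t>0$, we have
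$$t\,b([0,e_1],K)=b(g_t[0,e_1],g_tK)=t\,b([0,e_1],g_tK).$$
Divide by $t$ and let $t\to0$. Since $g_tK\to\det(e_1,K)e_2$, this gives (4).

*Step 2: convex hulls.* If $X=\operatorname{conv}(K\cup L)$, then
$$2\psi(X)=b(K,X)+b(L,X)-b(K,L). \tag{5}$$
This is an analogue of Błocki's formula [7] for the Monge–Ampère measure of a maximum.

To prove it, write a point of $2X$ as $sx+(2-s)y$ with $x\in K$, $y\in L$ and $0\le s\le2$. The point lies in $K+X$ if $s\ge1$, and in $L+X$ if $s\le1$. So the union of $K+X$ and $L+X$ is $2X$. By (U) and cancellation, their intersection is $K+L$. The valuation property gives
$$\psi(K+X)+\psi(L+X)=4\psi(X)+\psi(K+L),$$
which is (5).

*Step 3: two evaluations.* Let
$$X=\operatorname{conv}\{\pm e_1,\pm ie_1,\pm e_2,\pm ie_2\},\qquad \Sigma=\operatorname{conv}\{\pm1,\pm i\}\subset\mathbb C.$$
The square $\Sigma$ is a translate of $[0,1+i]+[0,1-i]$. We write $X$ as the convex hull of two squares in two ways.

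First take $K=\Sigma e_1$ and $L=\Sigma e_2$. For $u\in\mathbb Ce_1$ we have $\det(u,X)=\det(u,L)$, so (4) gives $b(K,X)=b(K,L)$. Likewise $b(L,X)=b(K,L)$. By (5) and (4),
$$2\psi(X)=b(K,L)=c(2i)+2c(2)+c(-2i)=4c(1)+4c(i).$$

Next take $K=\operatorname{conv}\{\pm e_1,\pm e_2\}$ and $L=iK$. The square $K$ is a translate of $[0,u]+[0,v]$, where $u=e_1-e_2$, $v=e_1+e_2$ and $\det(u,v)=2$. Evaluating on the vertices of $X$ shows that $\det(y,X)=\Sigma$ for each $y\in\{u,v,iu,iv\}$. By (5) and (4),
$$2\psi(X)=4c(\Sigma)-c(2i)-c(-2i)=4c(1+i)+4c(1-i)-4c(i).$$

Comparing the two values gives $c(1+i)+c(1-i)=c(1)+2c(i)$.

*Step 4: conclusion.* For $\lambda\ne0$, the valuation $K\mapsto\psi(\operatorname{diag}(1,\lambda)K)$ also satisfies the hypotheses. Applying Step 3 to it gives
$$c((1+i)\lambda)+c((1-i)\lambda)=c(\lambda)+2c(i\lambda).$$
Since $c$ is even, the left side is unchanged when $\lambda$ is replaced by $i\lambda$. Hence $c(i\lambda)=c(\lambda)$, and the equation becomes $c((1+i)\lambda)=\frac32c(\lambda)$. Therefore
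$$2c(1)=c(2i)=c\big((1+i)^2\big)=\tfrac94\,c(1),$$
and $c(1)=0$. ∎

## 4. Degrees greater than one

**Proposition.** *Let $m\ge3$. If $Z$ is admissible and homogeneous of degree $k\ge2$, then $ZK=\{0\}$ for all $K$.*

*Proof.* Suppose not. Let $E\subset W$ be a real subspace of least dimension that contains a body $K$ with $ZK\neq\{0\}$. Then $E$ spans $W$ over $\mathbb C$. Otherwise a singular projection would fix $E$ pointwise, contradicting (2).

Fix a Euclidean structure on $E$. By minimality and translation invariance, (KS) applies on $E$ to each valuation $K\mapsto h(ZK,\xi)$. The two terms in (KS) have degrees $\dim E$ and $\dim E-1$. So $k$ is one of these two numbers, and only the term of degree $k$ occurs.

**Case 1: $\dim E=k$.** We reduce to the Lemma by scaling coordinates and taking a product with a box, as in [1] and [3].

Choose coordinates as in (3). Let $d_j\in\{1,2\}$ be the real dimension of the $j$th factor of $E$, and let $Q$ be the coordinate unit cube of $E$. Normalize the volume so that $\operatorname{vol}(Q)=1$. Then $ZK=\operatorname{vol}(K)\,M$ for $K\subset E$, where $M=ZQ\ne\{0\}$.

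Let $g_j$ double the $j$th coordinate. By (1),
$$2^{d_j}M=Z(g_jQ)=2^p g_jM.$$
Choose $l$ such that $z_l$ does not vanish identically on $M$, and compare the maxima of $|z_l|$ on the two sides. This gives $d_l=p+1$, and $d_j=p$ for $j\neq l$. Hence $p=1$, $E=\mathbb R^{m-1}\times\mathbb C$ and $l=m$.

Choose a complex multiple $\xi$ of $z_m$ with $h(M,\xi)\ne0$. Since $m\ge3$, we can write $Q=([0,e_1]+[0,e_2])\times Q'$ with $Q'\subset\mathbb C^{m-2}$. Define
$$\psi(K)=h\big(Z(K\times Q'),\xi\big),\qquad K\in\mathcal K(\mathbb C^2).$$
Maps that act only on the first two coordinates preserve $\xi$. So, by (1) with $p=1$, the valuation $\psi$ satisfies the hypotheses of the Lemma. Thus $h(M,\xi)=\psi([0,e_1]+[0,e_2])=0$, a contradiction.

**Case 2: $\dim E=k+1$.** Now $h(ZK,\xi)=\int f_\xi\,dS(K,\cdot)$ for $K\subset E$, with $f_\xi$ odd. Thus $ZK+Z(-K)=\{0\}$, so $ZK$ is a single point. Extend $f_\xi$ to $E$ homogeneously of degree $1$.

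Consider a full-dimensional prism $T+P$ in $E$, where $T$ is a triangle and $P$ is a $(k-1)$-dimensional parallelotope in a $(k-1)$-dimensional subspace $F$. The facets parallel to $T$ come in opposite pairs, whose contributions cancel. The other three facets give
$$h(Z(T+P),\xi)=\operatorname{vol}_{k-1}(P)\,\big(f_\xi(u_1)+f_\xi(u_2)+f_\xi(u_3)\big). \tag{6}$$
Here $u_1,u_2,u_3$ are the outer edge normals of the orthogonal projection of $T$ to the plane $F^\perp\subset E$, each as long as its edge. In particular, for fixed $F$, the point $Z(T+P)$ is proportional to the volume of $P$ and otherwise depends only on the image of $T$ in $E/F$.

Every linearly independent pair $u_1,u_2$ occurs in (6), with $u_3=-u_1-u_2$. If $Z$ vanished on all prisms, every $f_\xi$ would therefore be linear, and $Z$ would vanish on $\mathcal K(E)$. So some prism has
$$Z(T+P)=\{w\},\qquad w\ne0.$$
By continuity, the value stays nonzero under small perturbations of the edges of $P$ within $E$.

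*(a) Suppose $k\le m$, so that $0<p<1$.* Since $E\ne W$, some nonzero $\eta\in W^*$ has imaginary part zero on $E$. Since $E$ spans $W$, we have $\eta|_E\ne0$. After perturbing $P$, we can find $a\in F$ with $\eta(a)=1$.

The map $gx=x+\eta(x)a$ has determinant $2$, and its only eigenvalues are $1$ and $2$. It preserves $E$ and $F$, doubles volumes in $F$, and induces the identity on $E/F$. By (6) and (1), $2w=2^pgw$. So $g$ has the eigenvalue $2^{1-p}\in(1,2)$, a contradiction.

*(b) Suppose $k>m$.* Then $\dim F\ge m$. The complex determinant is a nonzero polynomial on $E^m$, so after perturbing $P$ we may assume that $F$ spans $W$. By (3), we may take $F=\mathbb R^r\times\mathbb C^{m-r}$.

Now $E$ is the direct sum of $F$ and a real plane in $i\mathbb R^r\times\{0\}$. After a real change of the first $r$ coordinates, this plane is $i\mathbb R^2\times\{0\}$. Projecting $T$ along $F$ and translating it does not change $w$. So we may assume that $T$ lies in this plane and has centroid $0$.

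Each permutation of the vertices of $T$ is induced by a matrix $\rho\in\mathrm{GL}(2,\mathbb R)$ with $\det\rho=\pm1$. Any block diagonal map
$$g=\operatorname{diag}(\rho,\pm1,\dots,\pm1)$$
preserves $T$, $F$ and volume in $F$. If $\det g=1$, then (6) and covariance give $gw=w$.

A $3$-cycle, with all signs positive, shows that the first two coordinates of $w$ vanish, since its matrix $\rho$ has eigenvalues $e^{\pm2\pi i/3}$. A transposition, with a single minus sign in position $j\ge3$, shows that the $j$th coordinate vanishes. So $w=0$, a contradiction. ∎

## 5. Proof of the Theorem

**The maps $\mathrm D_C$ are admissible.** The defining integral is sublinear in $\xi$, so it is a support function. Clearly $\mathrm D_C$ is continuous and Minkowski additive, and it commutes with complex-linear maps. By (U) it is a valuation. It sends points to $\{0\}$ because $\int\alpha\,dS(C,\alpha)=0$, so it is translation invariant.

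**Uniqueness.** For $A\in\mathcal K(\mathbb C)$ we have $h(\mathrm D_C(Ae_1),z_1)=\int h(A,\alpha)\,dS(C,\alpha)$. By (P), these numbers determine $S(C,\cdot)$, and hence $C$ up to translation.

**Reduction to degree one.** Let $Z$ be admissible. By (M),
$$h(Z(tK),\xi)=\sum_{j=0}^{2m}t^j\phi_j(K,\xi),\qquad t\ge0,$$
where each $\phi_j(\cdot,\xi)$ is a continuous translation invariant valuation of degree $j$. The set $Z\{0\}$ is bounded and $\mathrm{SL}(W,\mathbb C)$-invariant, so it equals $\{0\}$. Hence $\phi_0=0$.

If $Z$ is not identically $\{0\}$, let $k$ be the largest index with $\phi_k\not\equiv0$. As observed in [17], the function $\phi_k(K,\cdot)=\lim_{t\to\infty}t^{-k}h(Z(tK),\cdot)$ is sublinear, so it is the support function of a body $Z_kK$. The map $Z_k$ is a translation invariant, covariant Minkowski valuation of degree $k$. It is continuous because pointwise convergence of support functions implies convergence of the bodies. By the Proposition, $k=1$.

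So in every case $Z$ is homogeneous of degree $1$, and by (M) it is Minkowski additive.

**Reduction to the plane.** Put $\varphi(A)=h(Z(Ae_1),z_1)$ for $A\in\mathcal K(\mathbb C)$. This functional is continuous, Minkowski linear and zero on points. For $\xi\in W^*$, the map $gx=\xi(x)e_1$ is singular and satisfies $z_1\circ g=\xi$. By (2),
$$h(ZK,\xi)=h(gZK,z_1)=h(Z(gK),z_1)=\varphi(\xi(K)). \tag{7}$$
For monotone $\varphi$, operators of this form appear in [4, Proposition 2.1]. We show that monotonicity is automatic.

**Monotonicity.** Let $A\in\mathcal K(\mathbb C)$ have interior points, and put $K=\operatorname{conv}(Ae_1\cup\{e_2\})$. By (7),
$$\varphi\big(\operatorname{conv}(A\cup\{\lambda\})\big)=h(ZK,z_1+\lambda z_2),\qquad\lambda\in\mathbb C.$$
The right side is convex in $\lambda$, and the left side equals $\varphi(A)$ for $\lambda\in A$. An interior point of $A$ is thus a local minimum, hence a global one. So adjoining a point to $A$ never decreases $\varphi$.

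If $A\subset B\in\mathcal K(\mathbb C)$, adjoin the points of a dense sequence in $B$ one at a time. By continuity, $\varphi(A)\le\varphi(B)$. If $A$ has no interior points, first add a disc to both bodies and use additivity.

**The measure.** The last step is the classical Riesz argument for monotone additive functionals (compare [8]). The rule
$$h(A,\cdot)-h(B,\cdot)\ \longmapsto\ \varphi(A)-\varphi(B)$$
is well defined and linear because $\varphi$ is Minkowski linear. It is positive because $\varphi$ is monotone. Its domain is dense in $C(S^1)$ and contains the constants, so it extends to a positive linear functional on $C(S^1)$. By the Riesz representation theorem,
$$\varphi(A)=\int_{S^1}h(A,\alpha)\,d\mu(\alpha)$$
for a finite positive measure $\mu$. Since $\varphi$ vanishes on points, $\int\alpha\,d\mu(\alpha)=0$. By (P), $\mu=S(C,\cdot)$ for some $C\in\mathcal K(\mathbb C)$. Now (7) reads
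$$h(ZK,\xi)=\int_{S^1}h(\xi(K),\alpha)\,dS(C,\alpha)=\int_{S^1}h(\alpha K,\xi)\,dS(C,\alpha).$$
Thus $Z=\mathrm D_C$. ∎
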